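\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Optimal Exponents for the Prescribed Jacobian Inequality]
{Optimal Sobolev Exponents for the Prescribed Jacobian Inequality with $L^p$ Data in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain, and let $f\in L^p(\Omega)$, $1<p<\infty$, be nonnegative with $\int_\Omega f<|\Omega|$. We solve $\det\nabla\phi\geq f$ by a homeomorphism $\phi\in W^{1,p}(\Omega)\cap W^{1,dp}_{\loc}(\Omega)$ which fixes every boundary point and whose inverse lies in $W^{1,s}(\Omega)$ for any preassigned $s<\infty$. Both exponents $p$ and $dp$ are optimal. Fischer and Kneuss had obtained the exponents $q<(p+1)/2$ in the plane. The main tool is a random map which expands the superlevel sets of a maximal function almost isotropically.
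\end{abstract}
\maketitle

\section{Introduction}

Given a bounded domain $\Omega\subset\R^d$, $d\geq 2$, and a function $f\geq0$, the prescribed Jacobian inequality
\begin{subequations}\label{PJI}
\begin{align}
\det\nabla\phi&\geq f&&\text{a.e.\ in }\Omega,\\
\phi&=\id&&\text{on }\partial\Omega
\end{align}
\end{subequations}
asks for a deformation which fixes the boundary and multiplies volumes by at least $f$. A homeomorphism can only do this if $\int_\Omega f\leq|\Omega|$, and in the case of equality it has to solve the equation $\det\nabla\phi=f$.

For smooth or H\"older continuous positive data, the equation was solved by Moser \cite{Moser} and by Dacorogna and Moser \cite{DM}. For rough data, Rivi\`ere and Ye \cite{RY} found H\"older continuous weak solutions, but there are several obstructions to Sobolev regularity. Burago and Kleiner \cite{BK} and McMullen \cite{McM} gave bounded positive data without bi-Lipschitz solutions. Guerra, Koch, and Lindberg \cite{GKL} showed that for generic positive $f\in L^p$ the Dirichlet problem has no solution in $W^{1,q}$ with $q>p$ and $q\geq d$, and they asked about the case $q=p$. According to a recent preprint of Suragan \cite{Sur}, generic sign-changing data in $L^p$ do not even admit local solutions in $W^{1,d}$.

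The inequality, with $\int_\Omega f<|\Omega|$, was studied by Fischer and Kneuss \cite{FK} on planar $C^{1,1}$ domains. For $f\in L^p$ they obtained homeomorphic solutions with $\phi,\phi^{-1}\in W^{1,q}$ for any $q<(p+1)/2$, and for $f\in L^\infty$ they obtained bi-Lipschitz solutions. They pointed out the gap between this range and the upper limit $q=2p$. We know of no later improvement of their exponent. Their restriction to the plane comes from a covering theorem of Alberti, Cs\"ornyei, and Preiss \cite{ACP}. A substitute in higher dimensions has recently been found by G\'asp\'ar \cite{Gas} in his solution of Laczkovich's problem. See also De Masi and Marchese \cite{DMM} for Jacobians prescribed with respect to singular measures.

We determine the optimal exponents for \eqref{PJI} in every dimension. For $f\in L^p(\Omega)$, $1<p<\infty$, Theorem~\ref{thm:Lp} provides one homeomorphism $\phi$ with the following properties:
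\begin{itemize}
\item In the interior, $\phi$ belongs to $W^{1,dp}_{\loc}(\Omega)$, which is the best integrability compatible with $\det\nabla\phi\leq|\nabla\phi|^d$.
\item Up to the boundary, $\phi$ belongs to $W^{1,p}(\Omega)$. The boundary condition excludes any larger exponent in general.
\item The inverse belongs to $W^{1,s}(\Omega)$, where $s<\infty$ may be chosen freely in advance.
\end{itemize}
Our results concern the inequality only. The question of \cite{GKL} about the equation remains open.

Let us describe the proof. As in \cite{FK}, we stretch superlevel sets repeatedly, and we treat bounded data with the help of the smooth theory. To reach the exponent $dp$, however, a volume factor $T$ must be produced with gradients of size $T^{1/d}$. A thin neighborhood of a hyperplane must therefore be expanded in the tangential directions too. This forces it to be crumpled, in a way reminiscent of Nash's construction \cite{Nash}.

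Every set of small measure carries a convex function with small gradient, bounded Hessian $H$, and $\tr H=1$ on the set (Lemma~\ref{lem:potential}). Its gradient allows us to stretch the set in any direction $n$ for which $\langle Hn,n\rangle$ is not too small. Given a map $\phi$, we would like to stretch in the direction that $\nabla\phi$ expands least, since this increases $\det\nabla\phi$ at little cost in $|\nabla\phi|$. A small random change of variables makes this direction available with high probability. The result is Proposition~\ref{prop:round}, which multiplies the Jacobian by a large factor $b$, while the previous size of the gradient is multiplied only by a dimensional constant.

We use this proposition twice. Iterating it gives almost isotropic stretching of extremely sparse sets (Lemma~\ref{lem:very}). Compositions of such maps handle sets with the sparsity that $L^p$ data provide, at the price of a small loss in the exponent (Lemma~\ref{lem:bulk}). Applying Proposition~\ref{prop:round} again between consecutive levels prevents this loss from accumulating and gives Theorem~\ref{thm:weight}. Concentration of $f$ at the boundary is removed beforehand by an explicit map (Proposition~\ref{prop:boundary}).

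\smallskip
{\bf Notation.} We use the following conventions and standard facts.
\begin{itemize}
\item $|F|$ is the operator norm of a matrix, $|E|$ the Lebesgue measure of a set, and $\chi_E$ its characteristic function. Balls are open, and $\lambda B$ is the concentric dilate of a ball $B$. We write $X\approx Y$ if $C^{-1}Y\leq X\leq CY$.
\item For a bounded open set $U$ we put $r_U(x)=\operatorname{dist}(x,\R^d\setminus U)$ and $B_U(x)=B(x,r_U(x)/2)$.
\item $M$ is the uncentered Hardy--Littlewood maximal operator over balls.
\item $\Omega$ is always a bounded connected Lipschitz domain in $\R^d$, $d\geq2$. Its boundary $\Gamma$ has a bi-Lipschitz collar \cite{LV}, so we identify a neighborhood of $\Gamma$ in $\overline\Omega$ with $\Gamma\times[0,1]$. In these coordinates $r_\Omega(z,t)\approx t$, and Lebesgue measure is comparable to $\mathcal H^{d-1}\otimes dt$.
\item Every Sobolev homeomorphism satisfies $\int_E|\det\nabla\phi|\leq|\phi(E)|$ for Borel sets $E$. If it lies in $W^{1,q}_{\loc}$ with $q>d$, then equality holds and $\phi$ is differentiable a.e. For $q>d$ the Jacobian is weakly continuous from $W^{1,q}$ to $L^{q/d}$. See e.g.\ \cite{HK}.
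\end{itemize}

\section{Main results}

\begin{theorem}\label{thm:Lp}
Let $1<p<\infty$ and $1\leq s<\infty$. Let $f\in L^p(\Omega)$ satisfy $f\geq0$ and $\int_\Omega f<|\Omega|$. Then \eqref{PJI} is solved by a homeomorphism $\phi:\overline\Omega\to\overline\Omega$ with
\[
\phi\in W^{1,p}(\Omega;\R^d)\cap W^{1,dp}_{\loc}(\Omega;\R^d),\qquad \phi^{-1}\in W^{1,s}(\Omega;\R^d).
\]
If $f$ is bounded near $\partial\Omega$, one can also achieve $\phi\in W^{1,dp}(\Omega;\R^d)$.

Both exponents are optimal. For some such $f$, no homeomorphic solution lies in $W^{1,q}(\Omega;\R^d)$ for any $q>p$. For some such $f$, no solution lies in $W^{1,q}_{\loc}(\Omega;\R^d)$ for any $q>dp$.
\end{theorem}

The proof uses the extension to all dimensions of the result of \cite{FK} on bounded data.

\begin{theorem}\label{thm:Linfty}
Let $f\in L^\infty(\Omega)$ satisfy $f\geq0$ and $\int_\Omega f<|\Omega|$. Then \eqref{PJI} is solved by a bi-Lipschitz homeomorphism of $\overline\Omega$.
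\end{theorem}

Most of our work goes into the following stretching theorem.

\begin{theorem}\label{thm:weight}
Let $1<\gamma<p<\infty$ and $dp\leq s<\infty$. Let $U\subset\R^d$ be bounded and open, and let $0\leq g\in L^p(\R^d)$ satisfy $M(g^\gamma)\leq1$ outside $U$. Put
\[
W=\max\{1,M(g^\gamma)^{1/\gamma}\},
\]
and let $\omega\in L^1(U)$ satisfy $\omega\geq W^p$. Then there is a homeomorphism $\psi$ of $\R^d$, equal to the identity outside $U$, such that $\psi\in W^{1,dp}_{\loc}(\R^d;\R^d)$, $\psi^{-1}\in W^{1,s}_{\loc}(\R^d;\R^d)$, and
\begin{equation}\label{eq:weight}
\det\nabla\psi\geq cW\quad\text{a.e.},\qquad
\int_U\Big(\frac{|\nabla\psi|^d}{W}\Big)^s\omega\,dx\leq C\int_U\omega\,dx.
\end{equation}
The constants $c,C>0$ depend only on $d$, $\gamma$, and $s$.
\end{theorem}

\begin{remark}
By the maximal theorem, $\omega=W^p$ is a possible choice. The function $W$ is an $A_1$ weight \cite{CR}. A uniform bound on $|\nabla\psi|^d/W$ would make $\psi$ quasiconformal with Jacobian comparable to $W$. Bishop \cite{Bishop} proved that some planar $A_1$ weights admit no such map, so an integral bound as in \eqref{eq:weight} is the natural substitute.
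\end{remark}

On the whole space, Iwaniec's conjecture that the Jacobian maps $\dot W^{1,dp}$ onto $L^p$ is disproved in \cite{Sur}. Theorem~\ref{thm:weight} shows that its one-sided version is true.

\begin{corollary}\label{cor:whole}
For $1<p<\infty$ and $f\in L^p(\R^d)$ there is $u\in W^{1,dp}_{\loc}(\R^d;\R^d)$ with
\[
\det\nabla u\geq|f|\quad\text{a.e.},\qquad \|\nabla u\|_{L^{dp}(\R^d)}^d\leq C(d,p)\|f\|_{L^p(\R^d)}.
\]
\end{corollary}

\section{The case of $L^p$ data}

Here we derive Theorem~\ref{thm:Lp} and Corollary~\ref{cor:whole} from Theorems~\ref{thm:Linfty} and~\ref{thm:weight}. We first move the mass of $f$ away from the boundary, so that the hypothesis of Theorem~\ref{thm:weight} can be met with $U=\Omega$. In the next two proofs, constants may depend on all the data.

\begin{proposition}\label{prop:boundary}
Let $1<\gamma<p<\infty$ and $0\leq f\in L^p(\Omega)$. There are a Lipschitz homeomorphism $\Xi$ of $\overline\Omega$, which is the identity on $\partial\Omega$ and locally bi-Lipschitz in $\Omega$, and a locally Lipschitz function $A:\Omega\to[1,\infty)$ such that:
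\begin{itemize}
\item[(i)] $|\nabla\log A|\leq C/r_\Omega$ and $\int_\Omega A^{p-1}<\infty$;
\item[(ii)] $\det\nabla\Xi\approx1/A$ and $|(\nabla\Xi)^{-1}|\leq CA$ a.e.;
\item[(iii)] the function $g=(f\circ\Xi)\det\nabla\Xi$, extended by zero, lies in $L^p(\R^d)$, and $M(g^\gamma)\leq C$ outside $\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1 (heavy boxes).} Fix $N>d/(p-1)$. For $z\in\Gamma$, $0<R\leq1$, and $k\in\mathbb N_0$, put
\[
Q(z,R,k)=(\Gamma\cap B(z,R))\times(0,2^{-k}R).
\]
This box has measure at most $C2^{-k}R^d$. Call $(z,R,k)$ \emph{heavy} if
\[
\int_{Q(z,R,k)}f^\gamma\geq\kappa\,2^{k(\gamma-1)}R^d,
\]
where $\kappa$ is a large constant. The set $\{f\leq2^k\}$ contributes at most $C2^{k(\gamma-1)}R^d$ to this integral. Hence heavy triples satisfy
\begin{equation}\label{eq:heavy}
\frac\kappa2\,2^{k(p-1)}R^d\leq2^{k(p-\gamma)}\int_{Q(z,R,k)\cap\{f>2^k\}}f^\gamma\leq\int_\Omega f^p.
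\end{equation}
Since $R^{N(p-1)}\leq R^d$, we can fix $\kappa$ so that $2^k(2R)^N\leq1$ for all heavy triples.

\smallskip
\textit{Step 2 (the function $A$).} For $t>0$ define
\[
A(z,t)=\max\Big\{1,\ \sup_{(z',R,k)\text{ heavy}}2^k\Big(1+\frac{|z-z'|+t}{R}\Big)^{-N}\Big\}.
\]
Every term in the supremum is at most $(2t)^{-N}$. Thus $A$ is finite and equals $1$ for $t\geq1/2$, and we extend it by $1$ outside the collar. It is nonincreasing in $t$, and the derivatives of $\log A$ with respect to $z$ and $t$ are bounded by $N/t$.

For each $k$, the Vitali covering lemma gives heavy triples $(z_{ki},R_{ki},k)$ with disjoint balls $B(z_{ki},R_{ki})$ such that every heavy $(z',R,k)$ satisfies $R\leq2R_{ki}$ and $|z'-z_{ki}|\leq3R_{ki}$ for some $i$. Therefore
\[
A(z,t)^{p-1}\leq1+C\sum_{k,i}2^{k(p-1)}\Big(1+\frac{|z-z_{ki}|+t}{R_{ki}}\Big)^{-N(p-1)}.
\]
We integrate, using $N(p-1)>d$, then \eqref{eq:heavy} and disjointness, and finally $\gamma<p$:
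\[
\int_\Omega A^{p-1}\leq C+C\sum_{k,i}2^{k(p-1)}R_{ki}^d
\leq C+C\sum_k2^{k(p-\gamma)}\int_{\{f>2^k\}}f^\gamma\leq C+C\int_\Omega f^p.
\]
This proves (i).

\smallskip
\textit{Step 3 (the map $\Xi$).} Put $u=t/A$ for $t>0$ and $u(z,0)=0$. Let $\Xi(z,t)=(z,u(z,t))$ in the collar and $\Xi=\id$ elsewhere. Step 2 gives
\[
1/A\leq\partial_tu\leq(1+N)/A,\qquad|\nabla_zu|\leq N/A.
\]
So $\Xi$ is an orientation-preserving homeomorphism with the stated regularity, and (ii) holds. By a change of variables, $\int g^p\leq C\int f^p$.

Consider a box $Q'=(\Gamma\cap B(z,t))\times(t/2,t]$. We claim that $\int_{Q'}g^\gamma\leq Ct^d$. As $g^\gamma$ is integrable, we may assume that $t$ is small. On $Q'$ we have $A\approx\alpha:=A(z,t)$, so that $u<C't/\alpha$ there for some constant $C'\geq1$. Choose $k$ with $2^N\alpha<2^k\leq2^{N+1}\alpha$, and put $R=2^{N+1}C't\leq1$. Then $\Xi(Q')\subset Q(z,R,k)$. The triple $(z,R,k)$ is not heavy, since otherwise $\alpha\geq2^{k-N}$. Consequently
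\[
\int_{Q'}g^\gamma\leq C\alpha^{1-\gamma}\int_{Q(z,R,k)}f^\gamma\leq Ct^d,
\]
as claimed. If $B$ is a small ball meeting $\R^d\setminus\Omega$, then $B\cap\Omega$ is covered by such boxes with $\sum t^d\leq C|B|$, and so $\int_Bg^\gamma\leq C|B|$. For balls with radius bounded below this estimate is trivial. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
\textit{Step 1 (solution up to a constant factor).} We may assume $s\geq dp$. Fix $\gamma$ with $\max\{1,p/d\}<\gamma<p$, and take $\Xi$, $A$, $g$ from Proposition~\ref{prop:boundary}. If $f$ is bounded near $\partial\Omega$, then $\Xi=\id$ and $A=1$ already have the properties (i)--(iii), and we make this choice. Multiply $g$ by a small positive constant so that $M(g^\gamma)\leq1$ outside $\Omega$, and define $W$ as in Theorem~\ref{thm:weight}.

If a ball $B$ meets $\R^d\setminus\Omega$, then Lemma~\ref{lem:sparse}(ii) below gives $|B\cap\{W>\lambda\}|\leq9^d\lambda^{-\gamma}|B|$ for all $\lambda>0$. Since $p/d<\gamma$, the averages of $W^{p/d}$ over the Whitney cubes of $\Omega$ are uniformly bounded. On each Whitney cube $A$ is comparable to a constant. Hence
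\[
\omega:=W^p+W^{p/d}A^{p-1}\in L^1(\Omega).
\]
Let $\psi$ be given by Theorem~\ref{thm:weight} with $U=\Omega$. By \eqref{eq:weight} and H\"older's inequality,
\[
\int_\Omega|\nabla\psi|^{dp}+\int_\Omega|\nabla\psi|^pA^{p-1}<\infty.
\]
The map $\varphi=\psi\circ\Xi^{-1}$ is a homeomorphism of $\overline\Omega$ fixing $\partial\Omega$. It lies in $W^{1,dp}_{\loc}(\Omega)$, and in $W^{1,dp}(\Omega)$ if $\Xi=\id$. Its inverse $\Xi\circ\psi^{-1}$ lies in $W^{1,s}(\Omega)$. By Proposition~\ref{prop:boundary}(ii),
\[
\int_\Omega|\nabla\varphi|^p\leq C\int_\Omega|\nabla\psi|^pA^{p-1}<\infty.
\]
Finally, $W\geq\max\{1,g\}$ a.e.\ implies $\det\nabla\varphi>0$ and $\det\nabla\varphi\geq cf$ a.e., for some $c>0$.

\smallskip
\textit{Step 2 (conclusion).} The function $\tilde f=(f/\det\nabla\varphi)\circ\varphi^{-1}$ is bounded, and $\int_\Omega\tilde f=\int_\Omega f<|\Omega|$. Let $\Theta$ be the bi-Lipschitz solution for $\tilde f$ from Theorem~\ref{thm:Linfty}. Both $\varphi$ and $\varphi^{-1}$ preserve null sets, so the chain rule holds a.e.\ for $\phi=\Theta\circ\varphi$. This map has all the required properties.

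\smallskip
\textit{Step 3 (optimality).} The interior exponent is optimal because $f\leq|\nabla\phi|^d$. It suffices to take $f$ outside $L^{p'}_{\loc}(\Omega)$ for every $p'>p$.

For the global exponent we adapt the boundary layer argument of \cite{GKL}. Let $f(z,t)=\epsilon t^{-1/p}\log^{-2}(e/t)$ in the collar and $f=0$ elsewhere, with $\epsilon>0$ small. Suppose that a homeomorphic solution $\phi$ lies in $W^{1,q}(\Omega)$ with $p<q<\infty$. On $\Omega_h=\Gamma\times(0,h)$, integration in $t$ and H\"older's inequality give
\[
\int_{\Omega_h}|\phi-\id|\leq Ch\int_{\Omega_h}|\nabla\phi-\Id|\leq Ch^{2-1/q}.
\]
So $|\phi-\id|\leq Ch^{1-1/q}$ on a Borel set $G\subset\Omega_h$ with $|G|\geq|\Omega_h|/2$. The image $\phi(G)$ lies within distance $Ch^{1-1/q}$ of $\partial\Omega$. For small $h$ we obtain
\[
c\,h^{1-1/p}\log^{-2}(e/h)\leq\int_Gf\leq|\phi(G)|\leq Ch^{1-1/q},
\]
which is impossible as $h\to0$.
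\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:whole}]
For $\nu\in\mathbb N$, apply Theorem~\ref{thm:weight} with $\gamma=(1+p)/2$, $s=dp$, $g=\nu|f|\chi_{B(0,\nu)}$, $U=\{M(g^\gamma)>1\}$, and $\omega=W^p$. The maximal theorem gives $\int_UW^p\leq C\nu^p\|f\|_{L^p}^p$. Hence $u_\nu=(c\nu)^{-1/d}\psi$ satisfies $\det\nabla u_\nu\geq|f|$ a.e.\ in $B(0,\nu)$, and
\[
\int_B|\nabla u_\nu|^{dp}\leq C\|f\|_{L^p}^p+(c\nu)^{-p}|B|
\]
for every ball $B$. Take for $u$ a local weak limit of a subsequence of $u_\nu-u_\nu(0)$.
\end{proof}

\section{The case of bounded data}

The following lemma replaces the planar covering theorem used in \cite{FK}. It is proved in the appendix.

\begin{lemma}\label{lem:potential}
For every bounded open set $E\subset\R^d$ there is a convex $v\in C^{1,1}(\R^d)$ with
\[
|\nabla v|\leq\big(|E|/|B(0,1)|\big)^{1/d},\qquad0\leq\nabla^2v\leq\Id\ \text{ a.e.},\qquad\Delta v=1\ \text{ in }E.
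\]
\end{lemma}

A version with $\Delta v\geq1$ a.e.\ in $E$ follows from G\'asp\'ar's bound for coverings by generalized strips \cite{Gas} by taking Moreau envelopes, and that version would suffice in this section. The equality $\Delta v=1$ matters in Section~\ref{sec:stretch}, where we use that $\nabla^2v$ is harmonic in $E$. Given the lemma, the next proof follows the scheme of \cite{FK}.

\begin{proof}[Proof of Theorem~\ref{thm:Linfty}]
\textit{Step 1 (the boundary layer).} Let $\varphi(z,t)=(z,l(t))$ in the collar and $\varphi=\id$ elsewhere. Here $l$ is an increasing piecewise affine bijection of $[0,1]$ which is the identity on $[1/2,1]$. If $l'(0)$ is large, then $\det\nabla\varphi\geq2f$ near $\partial\Omega$. It suffices to solve the problem for $(f/\det\nabla\varphi)\circ\varphi^{-1}$, which is bounded and has the same integral as $f$. So we may assume that $f\leq1/2$ outside a compact set $K\subset\Omega$. Enlarging $K$, we may also assume $|K|>\int_\Omega f$.

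\smallskip
\textit{Step 2 (approximation).} Put $c_0=1-|K|^{-1}\int_Kf\in(0,1]$ and $\delta=c_0/4$. Let $h=f+c_0$ on $K$ and $h=1$ on $\R^d\setminus K$. Then $h\geq f+2\delta$ in $\Omega$ and $\int(h-1)=0$. Fix a connected open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$. Mollification gives functions $h_\nu$, converging to $h$ in measure, with
\[
2\delta\leq h_\nu\leq\|f\|_{L^\infty}+1,\qquad h_\nu-1\in C_c^\infty(\Omega'),\qquad\int(h_\nu-1)=0.
\]
Write $h_\nu-1=\operatorname{div}w_\nu$ with $w_\nu\in C^\infty_c(\Omega';\R^d)$. By Moser's argument \cite{Moser}, the time-one flow $\varphi_\nu$ of the vector field $w_\nu/(t+(1-t)h_\nu)$ satisfies $\det\nabla\varphi_\nu=h_\nu$. It is the identity outside $\Omega'$.

The sets $N_\nu=\{h_\nu<f+\delta\}$ lie in $\Omega'$, and $|N_\nu|\to0$. So there are open sets $E_\nu$ with $\varphi_\nu(N_\nu)\subset E_\nu\subset\Omega'$ and $|E_\nu|\to0$.

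\smallskip
\textit{Step 3 (conclusion).} Let $v_\nu$ be given by Lemma~\ref{lem:potential} for $E_\nu$. Fix $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $\Omega'$, and put $S_\nu=\id+\tau\zeta\nabla v_\nu$ with $\tau=\|f\|_{L^\infty}/\delta$. As $\nu\to\infty$, we have uniformly
\[
\nabla S_\nu=\Id+\tau\zeta\nabla^2v_\nu+o(1),\qquad\det\nabla S_\nu\geq(1-o(1))(1+\tau\chi_{E_\nu}).
\]
For large $\nu$, the map $S_\nu$ is Lipschitz and strongly monotone, hence a bi-Lipschitz homeomorphism of $\R^d$. It is the identity outside $\Omega$. The Jacobian of $S_\nu\circ\varphi_\nu$ is at least $(2-o(1))\|f\|_{L^\infty}$ on $N_\nu$ and at least $(1-o(1))(f+\delta)$ elsewhere in $\Omega$. So this map solves \eqref{PJI} for large $\nu$.
\end{proof}

\section{Almost isotropic stretching of sparse sets}\label{sec:stretch}

This section contains the proof of Theorem~\ref{thm:weight}. Of the earlier results it uses only Lemma~\ref{lem:potential}. All sets denoted by the letter $U$ are bounded and open. Until Section~\ref{sub:final}, the letter $C$ without a subscript denotes constants depending only on $d$.

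\subsection{Sparse sets and admissible maps}

For $U'\subset U$ and $0<\rho<1$, we write $U'\prec_\rho U$ if
\[
|U'\cap B|\leq\rho|B|\quad\text{for every ball $B$ meeting }\R^d\setminus U.
\]
Equivalently, $M\chi_{U'}\leq\rho$ outside $U$.

\begin{lemma}\label{lem:sparse}
\begin{itemize}
\item[(i)] If $U'\prec_\rho U$, then $r_{U'}\leq\rho^{1/d}r_U$.
\item[(ii)] If $Mh\leq1$ outside $U$ and $\lambda>9^d$, then $\{Mh>\lambda\}\prec_{9^d/\lambda}U$.
\item[(iii)] If $U'\prec_\rho U$ and $9^d\rho\leq\rho_1\rho_2$ with $\rho_1,\rho_2\in(0,1)$, then there is a set $U^*$ with $U'\prec_{\rho_2}U^*\prec_{\rho_1}U$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the balls $B(x,R)$ with $R\searrow r_U(x)$.

For (ii), let $B$ meet $\R^d\setminus U$. Let $D$ be a ball which meets $B$ and on which $|h|$ has average larger than $\lambda$. Then $D$ is smaller than $B$, since otherwise $3D\supset B$ and the average would be at most $3^d$. So $D\subset3B$. The weak type inequality now gives
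\[
|B\cap\{Mh>\lambda\}|\leq\frac{3^d}\lambda\int_{3B}|h|\leq\frac{9^d}\lambda|B|.
\]

For (iii), take $U^*=\{M\chi_{U'}>\rho_2\}$ and apply (ii) to $h=\chi_{U'}/\rho$.
\end{proof}

Let $U'\subset U$. A map $\psi$ is \emph{$(U,U',K)$-admissible} if it is a $K$-bi-Lipschitz homeomorphism of $\R^d$, equals the identity outside $U$, and is smooth on $U'$ with $r_{U'}|\nabla^2\psi|\leq K$ there. Such a map preserves $U$ and the orientation. The chain rule gives the following \emph{composition rule}. If $\phi$ is $(U,U^*,K)$-admissible, $\psi$ is $(U^*,U',K')$-admissible, and $|\psi-\id|\leq r_{U^*}/2$, then $\phi\circ\psi$ is $(U,U',3KK'^2)$-admissible.

For $\phi$ smooth on $U$ and $x\in U$, we measure the size of $\nabla\phi$ near $x$ by
\[
\Lambda_U\phi(x)=\sup_{B_U(x)}|\nabla\phi|+r_U(x)^{1/2}\sup_{y\neq z\in B_U(x)}\frac{|\nabla\phi(y)-\nabla\phi(z)|}{|y-z|^{1/2}}.
\]
Suppose that $\psi$ is smooth on $U'\subset U$, that $x\in U'$, and that $\psi(B_{U'}(x))\subset B_U(x)$. With $X=\Lambda_{U'}\psi(x)$, the chain rule and the product rule for H\"older seminorms give
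\begin{equation}\label{eq:chain}
\Lambda_{U'}(\phi\circ\psi)(x)\leq X\bigg(\sup_{B_U(x)}|\nabla\phi|+\Big(X\frac{r_{U'}(x)}{r_U(x)}\Big)^{1/2}\Lambda_U\phi(x)\bigg).
\end{equation}

For $0<\eta\leq1/100$, a \emph{Whitney covering with parameter $\eta$} is a covering of $U$ by balls $D_i=B(x_i,\eta r_U(x_i))$ such that each $4D_i$ meets at most $C$ of the balls $4D_j$. Such coverings exist by the Vitali lemma. We always equip them with a smooth partition of unity $(\zeta_i)$ on $U$, where $\zeta_i\geq0$ is supported in $2D_i$ and $|\nabla^k\zeta_i|\leq C(\eta r_U)^{-k}$ for $k\leq3$.

All random maps below take only finitely many values, so successive conditional choices raise no questions of measurability. We write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$ for a random variable $X$. Assertions which do not involve a probability or an expectation hold for every realization.

\subsection{Stretching in prescribed directions}

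\begin{lemma}\label{lem:step}
Let $L\geq L_0(d)$, $\rho=L^{-4d}$, and $U'\prec_\rho U$. There are a vector field $V$ and a symmetric matrix field $H$ on $U$, both smooth on $U'$, such that $0\leq H\leq\Id$,
\begin{equation}\label{eq:H}
\tr H=1\quad\text{and}\quad r_{U'}|\nabla H|+r_{U'}^2|\nabla^2H|\leq C\qquad\text{on }U',
\end{equation}
and the following holds. Let $1\leq t\leq L$, and let $P$ be a smooth field of symmetric positive semidefinite matrices on $U$ with
\[
|P|\leq t,\qquad r_U|\nabla P|+r_U^2|\nabla^2P|\leq L.
\]
Then $S=\id+PV$, extended by the identity, is $(U,U',Ct)$-admissible and satisfies $|S-\id|\leq L^{-2}r_U$. Moreover,
\begin{equation}\label{eq:S}
|\nabla S-\Id-PH|\leq L^{-2},\qquad\det\nabla S\geq\tfrac12\big(1+\tr(PH)\big)\qquad\text{on }U'.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1 (the fields $V$ and $H$).} Take a Whitney covering with parameter $1/100$. The sets $E_i=U'\cap4D_i$ have measure at most $C\rho\,r_U(x_i)^d$. Let $v_i$ be given by Lemma~\ref{lem:potential} for $E_i$, and put
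\[
V=\sum_i\zeta_i\nabla v_i,\qquad H=\sum_i\zeta_i\nabla^2v_i.
\]
Then
\begin{equation}\label{eq:V}
|V|\leq CL^{-4}r_U,\qquad|\nabla V-H|\leq CL^{-4}\qquad\text{a.e.\ in }U.
\end{equation}
The entries of $\nabla^2v_i$ are harmonic in $E_i$ and bounded by $1$. On $U'\cap2D_i$ we have $r_{E_i}\geq r_{U'}/C$. Interior estimates for harmonic functions therefore give \eqref{eq:H}, as well as $r_{U'}|\nabla^2V|\leq C$ on $U'$.

\smallskip
\textit{Step 2 (pointwise estimates).} The bound on $S-\id$ and the first estimate in \eqref{eq:S} follow from \eqref{eq:V}, because $CL^{-3}\leq L^{-2}$. Since $r_{U'}\leq L^{-4}r_U$, we also get $r_{U'}|\nabla^2S|\leq Ct$ on $U'$.

For any symmetric matrix $0\leq\bar H\leq\Id$, the matrix $G=P^{1/2}\bar HP^{1/2}$ is positive semidefinite, and
\[
\det(\Id+P\bar H)=\det(\Id+G),\qquad(\Id+P\bar H)^{-1}=\Id-P^{1/2}(\Id+G)^{-1}P^{1/2}\bar H.
\]
Hence
\begin{equation}\label{eq:algebra}
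\det(\Id+P\bar H)\geq1+\tr(P\bar H),\qquad|(\Id+P\bar H)^{-1}|\leq2t.
\end{equation}
It follows that $\det\nabla S\geq(1-2tL^{-2})^d(1+\tr(PH))$, which completes the proof of \eqref{eq:S}.

\smallskip
\textit{Step 3 (invertibility).} For almost every pair $y\in U$, $z\in B_U(y)$, the estimates \eqref{eq:V} give
\[
|S(y)-S(z)-(\Id+P(y)\bar H)(y-z)|\leq L^{-2}|y-z|,
\]
where $\bar H$ is the average of $H$ over the segment $[y,z]$. By \eqref{eq:algebra} and continuity,
\[
(4t)^{-1}|y-z|\leq|S(y)-S(z)|\leq4t|y-z|
\]
whenever $|y-z|<\frac12\max\{r_U(y),r_U(z)\}$. For all other pairs in $\R^d$, these inequalities follow from $|S-\id|\leq L^{-2}r_U$. A bi-Lipschitz map of $\R^d$ into itself is onto, by invariance of domain.
\end{proof}

\subsection{Increasing the Jacobian at a small cost in the gradient}

The essential feature of the next proposition is that $C_0$ does not depend on $b$.

\begin{proposition}\label{prop:round}
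Let $1\leq q<\infty$. There are constants $C_0=C_0(d)\geq1$ and $a,b_0\geq1$, the latter two depending on $d$ and $q$, with the following property. Let $b\geq b_0$ and $U'\prec_{b^{-a}}U$. Let $\phi:U\to\R^d$ be smooth with $\det\nabla\phi\geq J$ for a constant $J>0$. Then there is a random $(U,U',b^a)$-admissible map $\psi$ with $|\psi-\id|\leq r_U/8$ such that for every $x\in U'$:
\begin{itemize}
\item[(i)] $\det\nabla(\phi\circ\psi)(x)\geq bJ$;
\item[(ii)] $\|\Lambda_{U'}(\phi\circ\psi)(x)\|_q\leq C_0\Lambda_U\phi(x)+b^aJ^{1/d}$;
\item[(iii)] if $\det\nabla\phi\geq b^2J$ on $B_U(x)$, then $\det\nabla\psi(x)\leq2$.
\end{itemize}
\end{proposition}

\begin{proof}
Throughout, $b$ is large. Put
\[
\theta=b^{-q},\qquad t=16b\theta^{-2},\qquad\eta=t^{-2},\qquad L=t^6,\qquad\rho=L^{-4d}.
\]
Choose $a=a(d,q)$ so that $9^db^{-a}\leq\rho^2$ for all $b\geq2$. By Lemma~\ref{lem:sparse}(iii) there is $U^*$ with $U'\prec_\rho U^*\prec_\rho U$. We abbreviate $r=r_U$ and $r_*=r_{U^*}$, so that
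\[
r_{U'}\leq L^{-4}r_*,\qquad r_*\leq L^{-4}r.
\]
Lemma~\ref{lem:step} provides fields $V,H$ for the pair $(U,U^*)$ and fields $V',H'$ for the pair $(U^*,U')$. These fields are not random. Fix a Whitney covering $(D_i)$ of $U$ with parameter $\eta$.

\smallskip
\textit{Step 1 (a random change of variables).} Color the indices with at most $C$ colors, so that distinct indices $i,j$ have different colors whenever $4D_i\cap4D_j\neq\emptyset$. To each color attach a random $d\times d$ matrix. All entries of all these matrices are independent and uniformly distributed on $\theta\mathbb Z\cap[-\epsilon_0,\epsilon_0]$. Let $Y_i$ be the matrix attached to the color of $i$.

Take $\tilde\zeta_i\in C_c^\infty(2D_i)$ with $\tilde\zeta_i=1$ on $D_i$ and with the same derivative bounds as $\zeta_i$. Set
\[
\Phi(x)=x+\sum_i\tilde\zeta_i(x)Y_i(x-x_i).
\]
If $\epsilon_0=\epsilon_0(d)$ is small, then $\Phi$ is a $2$-bi-Lipschitz homeomorphism of $\R^d$, and on $U$ we have
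\[
|\nabla\Phi-\Id|\leq\tfrac12,\qquad\tfrac12\leq\det\nabla\Phi\leq2,\qquad|\Phi-\id|\leq\tfrac14\eta r,
\]
as well as $|\nabla^k\Phi|\leq C(\eta r)^{1-k}$ for $k=2,3$.

We claim that for fixed $x\in U$ and fixed unit vectors $\xi,e$,
\begin{equation}\label{eq:anti}
\mathbb P\big(|\langle\xi,\nabla\Phi(x)^{-1}e\rangle|\leq2d\theta\big)\leq C\theta.
\end{equation}
Choose $j$ with $x\in D_j$ and condition on the matrices of all other colors. Then $\nabla\Phi(x)$ equals $Y_j$ plus a constant matrix. Add an independent matrix which is uniformly distributed on $[-\theta/2,\theta/2]^{d\times d}$. This changes the inverse by at most $C\theta$, and the sum has a density bounded by $C$. Inversion is bi-Lipschitz on $\{|F-\Id|\leq3/4\}$, so the inverse of the sum also has a density bounded by $C$, supported in a fixed ball. The intersection of this ball with the slab $\{F:|\langle\xi,Fe\rangle|\leq C\theta\}$ has measure at most $C\theta$. This proves \eqref{eq:anti}.

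\smallskip
\textit{Step 2 (definition of $\psi$).} Let $I$ be the set of indices $i$ for which $\det\nabla\phi(y_i)<b^2J$ at some point $y_i\in4D_i$. For $i\in I$ choose a deterministic unit vector $e_i$ with
\begin{equation}\label{eq:short}
|\nabla\phi(y_i)e_i|\leq(b^2J)^{1/d}.
\end{equation}
Define on $U$
\[
n_i=(\nabla\Phi)^{-1}e_i,\qquad P=\sum_{i\in I}\zeta_i\,n_i\otimes n_i,\qquad S=\id+tPV,\qquad\Psi=\Phi\circ S.
\]
We have $|tP|\leq4t$ and $r|\nabla(tP)|+r^2|\nabla^2(tP)|\leq Ct^5\leq L$, so Lemma~\ref{lem:step} applies to $S$. On $U^*$ we get $|\nabla^2\Psi|\leq Ct^2/(\eta r)+Ct/r_*\leq Ct/r_*$. Thus $\Psi$ is $(U,U^*,Ct)$-admissible. Also $|\Psi-\id|\leq\eta r/2$, which implies
\begin{equation}\label{eq:stay}
\Psi(2D_i)\subset4D_i\qquad\text{for all }i.
\end{equation}

A second map will stretch in all directions at those places where $S$ is not effective. On $U^*$ put
\[
h=\tr(PH)+\sum_{i\notin I}\zeta_i.
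\]
By \eqref{eq:H} and $r_*\leq\eta r$,
\begin{equation}\label{eq:h}
r_*|\nabla h|+r_*^2|\nabla^2h|\leq C.
\end{equation}
Fix a smooth function $\vartheta:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define
\[
\beta=8b\,\vartheta(h/\theta^2),\qquad S'=\id+\beta V',\qquad\psi=\Psi\circ S'.
\]
Since $r_*|\nabla\beta|+r_*^2|\nabla^2\beta|\leq Cb\theta^{-4}\leq L$, Lemma~\ref{lem:step} applies to the field $\beta\Id$. So $S'$ is $(U^*,U',Cb)$-admissible and $|S'-\id|\leq L^{-2}r_*$. By the composition rule and $Ctb^2\leq b^a$, the map $\psi$ is $(U,U',b^a)$-admissible. Moreover $|\psi-\id|\leq\eta r\leq r/8$.

\smallskip
\textit{Step 3 (the Jacobian).} Let $x\in U'$ and $y=S'(x)\in U^*$. Each factor in
\[
\det\nabla\psi(x)=\det\nabla\Phi(S(y))\,\det\nabla S(y)\,\det\nabla S'(x)
\]
is at least $1/2$. If $\det\nabla\phi(\psi(x))\geq b^2J$, then (i) follows because $b\geq8$.

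Otherwise, \eqref{eq:stay} shows that every $i$ with $y\in2D_i$ belongs to $I$. Hence $h(y)=\tr(PH)(y)$. By \eqref{eq:h} we have $|h(y)-h(x)|\leq CL^{-2}\leq\theta^2/2$. Now we use \eqref{eq:S}. If $h(x)\geq\theta^2$, then $\det\nabla S(y)\geq t\theta^2/4=4b$. If $h(x)<\theta^2$, then $\beta(x)=8b$ and $\det\nabla S'(x)\geq4b$. In both cases $\det\nabla\psi(x)\geq b$, and (i) follows again.

Note next that
\begin{equation}\label{eq:inside}
2D_i\cap B(x,r(x)/4)\neq\emptyset\quad\Longrightarrow\quad4D_i\subset B_U(x).
\end{equation}
Under the hypothesis of (iii), none of these indices belongs to $I$. So $P=0$, $h=1$, and $\beta=0$ near $x$. Thus $\psi=\Phi$ near $x$, which proves (iii).

\smallskip
\textit{Step 4 (the gradient of $\phi\circ\Psi$).} Fix $x\in U'$ and write $\Lambda=\Lambda_U\phi(x)$. Let $y\in B_{U^*}(x)$. Since $|\nabla\Phi(S(y))-\nabla\Phi(y)|\leq CL^{-2}/\eta\leq1/t$, the estimate \eqref{eq:S} and the identity $\nabla\Phi\,n_i=e_i$ give
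\[
\Big|\nabla\Psi(y)-t\sum_{i\in I}\zeta_i(y)\,e_i\otimes(Hn_i)(y)\Big|\leq C.
\]
If $i\in I$ and $\zeta_i(y)\neq0$, then $\Psi(y)$ and $y_i$ both lie in $4D_i\subset B_U(x)$, by \eqref{eq:stay} and \eqref{eq:inside}. So \eqref{eq:short} and the H\"older part of $\Lambda$ yield
\[
|\nabla\phi(\Psi(y))e_i|\leq(b^2J)^{1/d}+C\eta^{1/2}\Lambda.
\]
As $t\eta^{1/2}=1$, we conclude that
\[
\sup_{B_{U^*}(x)}|\nabla(\phi\circ\Psi)|\leq C\Lambda+Ct(b^2J)^{1/d}.
\]

Admissibility gives $\Lambda_{U^*}\Psi(x)\leq Ct$ and $X:=\Lambda_{U'}S'(x)\leq Cb$. By \eqref{eq:chain}, we have $\Lambda_{U^*}(\phi\circ\Psi)(x)\leq Ct\Lambda$. Apply \eqref{eq:chain} again, now to $(\phi\circ\Psi)\circ S'$. Since $(CbL^{-4})^{1/2}Ct\leq1$, this gives
\begin{equation}\label{eq:cost}
\Lambda_{U'}(\phi\circ\psi)(x)\leq X\big(C\Lambda+Ct(b^2J)^{1/d}\big).
\end{equation}

\smallskip
\textit{Step 5 (the map $S'$ is rarely needed).} If $h(x)>3\theta^2$, then $h\geq2\theta^2$ on $B_{U'}(x)$ by \eqref{eq:h}. In this case $S'=\id$ on that ball, and $X=1$.

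Let $\xi$ be a unit eigenvector for the largest eigenvalue of the deterministic matrix $H(x)$. Since $\tr H(x)=1$, we have $H(x)\geq\xi\otimes\xi/d$. The number $h(x)$ is a convex combination of $1$ and of the numbers $\langle Hn_i,n_i\rangle(x)$, where $i$ runs through the at most $C$ indices in $I$ with $x\in2D_i$. So $h(x)\leq3\theta^2$ forces $|\langle\xi,n_i(x)\rangle|\leq2d\theta$ for one of these indices. By \eqref{eq:anti}, this has probability at most $C\theta$. Therefore
\[
\|X\|_q\leq1+Cb(C\theta)^{1/q}\leq C.
\]
Together with \eqref{eq:cost} and $Ctb^{2/d}\leq b^a$, this proves (ii).
\end{proof}

\subsection{Very sparse sets}

\begin{lemma}\label{lem:very}
Let $1\leq q<\infty$. There is a constant $C_1=C_1(d,q)\geq1$ such that for arbitrarily large numbers $\lambda$ the following holds with some $K=K(d,q,\lambda)$. If $U'\prec_\rho U$ with $\rho\leq1/K$, then there is a random $(U,U',K)$-admissible map $\psi$ with $|\psi-\id|\leq K\rho^{1/d}r_U$ and
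\[
\lambda^d\leq\det\nabla\psi(x)\leq C_1\lambda^d,\qquad\|\Lambda_{U'}\psi(x)\|_q\leq C_1\lambda\qquad\text{for all }x\in U'.
\]
\end{lemma}

\begin{proof}
\textit{Step 1 (iteration).} Take the constants of Proposition~\ref{prop:round}. Fix $b=\max\{b_0,(2C_0)^d\}$ and $\delta=(4b^a)^{-d}$. Let $\lambda=b^{N/d}$ with $N\in\mathbb N$. If $K$ is large, then $N$ applications of Lemma~\ref{lem:sparse}(iii) give
\[
U'=U_N\prec_\delta U_{N-1}\prec_\delta\dots\prec_\delta U_0\prec_{(9^d/\delta)^N\rho}U.
\]
Put $\phi_0=\id$ and $\phi_{k+1}=\phi_k\circ\psi_k$. Here $\psi_k$ is obtained, conditionally on the earlier choices, from Proposition~\ref{prop:round} for the pair $(U_k,U_{k+1})$, the map $\phi_k$, and $J=b^k$. By induction, $\phi_k$ is smooth on $U_k$ with $\det\nabla\phi_k\geq b^k$ there.

For $x\in U'$, the numbers $\ell_k=\|\Lambda_{U_k}\phi_k(x)\|_q$ satisfy $\ell_0=1$. Conditioning and Minkowski's inequality give $\ell_{k+1}\leq C_0\ell_k+b^ab^{k/d}$. Since $b^{1/d}\geq2C_0$, we get $\ell_k\leq2b^ab^{k/d}$.

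By the composition rule, $\psi=\phi_N$ is $(U_0,U',K')$-admissible with $K'=K'(d,q,N)$. In particular $|\psi-\id|\leq(K'+1)r_{U_0}\leq K\rho^{1/d}r_U$ for large $K$.

\smallskip
\textit{Step 2 (upper bound for the Jacobian).} Let $m_k=\sup_{U_k}r_{U_k}|\nabla\log\det\nabla\phi_k|$. The map $\psi_k$ is $(U_k,U_{k+1},b^a)$-admissible, and $r_{U_{k+1}}\leq\frac12b^{-a}\,r_{U_k}\circ\psi_k$. So the chain rule gives $m_{k+1}\leq m_k/2+db^{2a}$. Hence $m_k\leq m:=2db^{2a}$, and $\det\nabla\phi_k$ varies by a factor of at most $e^{2m}$ on each ball $B_{U_k}(x)$.

Let $x\in U_{k+1}$, so that $\psi_k(x)\in B_{U_k}(x)$. If the hypothesis of Proposition~\ref{prop:round}(iii) holds, then $\det\nabla\phi_{k+1}(x)\leq2\sup_{U_k}\det\nabla\phi_k$. If it fails, then $\det\nabla\phi_{k+1}(x)\leq e^{2m}b^{k+2}b^{ad}$. By induction, $\det\nabla\phi_k\leq e^{2m}b^{1+ad}b^k$ on $U_k$. So we may take $C_1=e^{2m}b^{1+ad}$, which is at least $2b^a$ and does not depend on $N$.
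\end{proof}

\subsection{Sets with almost minimal sparsity}

A set which is to be expanded by a factor $\tau$ inside $U$ can occupy at most the fraction $1/\tau$ of $U$. The next lemma requires only slightly more sparsity than this.

\begin{lemma}\label{lem:bulk}
Let $2d\leq q<\infty$ and $\epsilon>0$. For arbitrarily large numbers $\tau$ the following holds with some $\bar K=\bar K(d,q,\epsilon,\tau)$. If $U'\prec_{\tau^{-1-\epsilon}}U$, then there is a random $\bar K$-bi-Lipschitz homeomorphism $\sigma$ of $\R^d$, smooth on $U'$, with $|\sigma-\id|\leq r_U/8$ and
\[
\det\nabla\sigma(x)\geq\tau,\qquad\|\Lambda_{U'}\sigma(x)\|_q\leq\tau^{1/d+\epsilon}\qquad\text{for all }x\in U'.
\]
\end{lemma}

\begin{proof}
\textit{Step 1 (repeated stretching of the image).} We use Lemma~\ref{lem:very} with the exponent $q'=(3d+2)q$. Fix one of its numbers $\lambda\geq2$ with $8C_1^{3d+2}\leq\lambda^{d\epsilon/2}$, together with the associated constant $K$. For a large integer $n$ put
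\[
\tau=\lambda^{dn},\qquad\rho_j=2^d(C_1\lambda^d)^j\tau^{-1-\epsilon}\quad(0\leq j\leq n).
\]
Since $\rho_n\leq2^d\tau^{-\epsilon/2}$, we may assume that $K\rho_n^{1/d}\leq1/9$. In particular $\rho_j\leq1/K$.

Put $\phi_0=\id$, $E_j=\phi_j(U')$, and $\phi_{j+1}=\psi_j\circ\phi_j$. Here $\psi_j$ is obtained, conditionally on the earlier choices, from Lemma~\ref{lem:very} for the pair $(U,E_j)$. To justify this, we show by induction that
\[
|\phi_j-\id|\leq r_U/8\qquad\text{and}\qquad E_j\prec_{\rho_j}U.
\]
If these statements hold for all $i<j$, then
\[
|\phi_j-\id|\leq\frac98Kr_U\sum_{i<j}\rho_i^{1/d}\leq\frac98K\rho_n^{1/d}r_U\leq\frac{r_U}8.
\]
Now let $B$ be a ball of radius $R$ meeting $\R^d\setminus U$. If $\phi_j(x)\in B$, then $\frac78r_U(x)\leq r_U(\phi_j(x))\leq2R$, and so $x\in2B$. Consequently
\[
|E_j\cap B|\leq(C_1\lambda^d)^j|U'\cap2B|\leq\rho_j|B|,
\]
which closes the induction. The map $\sigma=\phi_n$ is $K^n$-bi-Lipschitz. On $U'$ it is smooth and satisfies $\det\nabla\sigma\geq\tau$.

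\smallskip
\textit{Step 2 (distance to the boundary of $E_j$).} Fix $x\in U'$ and put
\[
z_j=\phi_j(x),\qquad R_j=r_{E_j}(z_j),\qquad Z_j=\lambda^{-1}\Lambda_{E_j}\psi_j(z_j),\qquad Y=\prod_{j<n}Z_j.
\]
Successive conditioning gives $\|Y\|_{q'}\leq C_1^n$. Since $\det\nabla\psi_j(z_j)\geq\lambda^d$, we have $Z_j\geq1$, and the smallest singular value of $\nabla\psi_j(z_j)$ is at least $\lambda Z_j^{1-d}$.

On the ball $B=B(z_j,Z_j^{-2d}R_j/4)$, the H\"older bound contained in $Z_j$ gives $|\nabla\psi_j-\nabla\psi_j(z_j)|\leq\lambda Z_j^{1-d}/2$. So $\psi_j(\partial B)$ has distance at least $\lambda Z_j^{1-3d}R_j/8$ from $z_{j+1}$. As $\psi_j$ is a homeomorphism, $\psi_j(B)\subset E_{j+1}$ contains the ball of this radius about $z_{j+1}$. It follows that
\begin{equation}\label{eq:radius}
R_j\geq(\lambda/8)^jY^{-3d}r_{U'}(x).
\end{equation}

\smallskip
\textit{Step 3 (derivatives of $\sigma$).} We have $|\nabla\sigma(x)|\leq\lambda^nY$. By the chain rule and \eqref{eq:radius},
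\[
|\nabla^2\sigma(x)|\leq\sum_{j<n}\frac K{R_j}\prod_{j<i<n}(\lambda Z_i)\prod_{i<j}(\lambda Z_i)^2\leq\frac{K8^n\lambda^nY^{3d+2}}{r_{U'}(x)}.
\]
Thus, at every point of $U'$,
\[
\big\||\nabla\sigma|+r_{U'}|\nabla^2\sigma|\big\|_q\leq2K\lambda^n(8C_1^{3d+2})^n\leq2K\tau^{1/d+\epsilon/2}.
\]
The Morrey embedding $W^{1,2d}\subset C^{0,1/2}$ and $q\geq2d$ give
\[
\Lambda_{U'}\sigma(x)\leq C\bigg(\frac1{|B_{U'}(x)|}\int_{B_{U'}(x)}\big(|\nabla\sigma|+r_{U'}|\nabla^2\sigma|\big)^q\bigg)^{1/q}.
\]
Taking expectations of $q$-th powers, we obtain $\|\Lambda_{U'}\sigma(x)\|_q\leq CK\tau^{1/d+\epsilon/2}$. This is at most $\tau^{1/d+\epsilon}$ for large $n$.
\end{proof}

\subsection{Stretching all superlevel sets}\label{sub:final}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Constants now depend on $d$, $\gamma$, and $s$.

\smallskip
\textit{Step 1 (parameters).} Let $q=ds$, and take $C_0,a,b_0$ from Proposition~\ref{prop:round}. Choose $\epsilon>0$ with $1+\epsilon+3da\epsilon<\gamma$. Take $\tau$ from Lemma~\ref{lem:bulk}, applied with $2q$ and $\epsilon$, and put
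\[
b=\tau^{3d\epsilon},\qquad T=b\tau.
\]
We choose $\tau$ so large that
\[
b\geq b_0,\qquad\tau^\epsilon\geq4C_0,\qquad81^dT^{-\gamma}\leq\tau^{-1-\epsilon}b^{-a}.
\]
Let $U_0=U$ and $U_k=\{W>T^k\}$ for $k\geq1$. Lemma~\ref{lem:sparse}(ii) gives $U_{k+1}\prec_{9^dT^{-\gamma}}U_k$. By Lemma~\ref{lem:sparse}(iii) there are sets $U_k^*$ with
\[
U_{k+1}\prec_{b^{-a}}U_k^*\prec_{\tau^{-1-\epsilon}}U_k.
\]

\smallskip
\textit{Step 2 (iteration).} Put $\phi_0=\id$ and $\phi_{k+1}=\phi_k\circ\sigma_k\circ\psi_k$. The map $\sigma_k$ comes from Lemma~\ref{lem:bulk} for the pair $(U_k,U_k^*)$ and is independent of all earlier choices. The map $\psi_k$ is then obtained conditionally from Proposition~\ref{prop:round} for the pair $(U_k^*,U_{k+1})$, the map $\phi_k\circ\sigma_k$, and $J=\tau T^k$. By induction, $\phi_k$ is a bi-Lipschitz homeomorphism which is the identity outside $U$, is smooth on $U_k$, and satisfies $\det\nabla\phi_k\geq T^k$ on $U_k$.

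Let $\ell_k=\sup_{x\in U_k}\|\Lambda_{U_k}\phi_k(x)\|_q$, with $\sup\emptyset=0$. For $x\in U_k^*$ put $X=\Lambda_{U_k^*}\sigma_k(x)$. Then $X\geq\tau^{1/d}$ and $r_{U_k^*}\leq\tau^{-1/d}r_{U_k}$. Also $\sigma_k(B_{U_k^*}(x))\subset B_{U_k}(x)$, as $\tau$ is large. So \eqref{eq:chain} yields
\[
\Lambda_{U_k^*}(\phi_k\circ\sigma_k)(x)\leq2\tau^{-1/d}X^2\,\Lambda_{U_k}\phi_k(x).
\]
By independence, the right-hand side has $\|\cdot\|_q$-norm at most $2\tau^{1/d+2\epsilon}\ell_k$. Now we use Proposition~\ref{prop:round}(ii) and $T^{1/d}=\tau^{1/d+3\epsilon}$:
\[
\ell_{k+1}\leq2C_0\tau^{1/d+2\epsilon}\ell_k+b^a(\tau T^k)^{1/d}\leq\tfrac12T^{1/d}\ell_k+b^aT^{(k+1)/d}.
\]
Hence
\begin{equation}\label{eq:noloss}
\ell_k\leq2b^aT^{k/d}\qquad\text{for all }k.
\end{equation}

\smallskip
\textit{Step 3 (estimates on all of $U$).} Let $k<m$. Outside $U_{k+1}$ we have $\phi_m=\phi_{k+1}$, so the gradients of these maps agree a.e.\ there. The map $\sigma_k\circ\psi_k$ is $\bar Kb^a$-bi-Lipschitz, preserves the orientation, and sends each $x\in U_k$ into $B_{U_k}(x)$. Therefore
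\[
\det\nabla\phi_m\geq cT^k,\qquad|\nabla\phi_m|\leq C\Lambda_{U_k}\phi_k\qquad\text{a.e.\ in }U_k\setminus U_{k+1}.
\]
The same estimates hold on $U_m$ with $k=m$. Put $W_m=\min\{W,T^m\}$ and $Z_m=|\nabla\phi_m|^d/W_m$. In view of \eqref{eq:noloss} and $q=ds$, we have shown that
\[
\det\nabla\phi_m\geq cW_m,\qquad\mathbb E\,Z_m^s\leq C\qquad\text{a.e.\ in }U.
\]
So for each $m$ we can select a realization of $\phi_m$ with
\begin{equation}\label{eq:select}
\int_UZ_m^s\,\omega\leq C\int_U\omega.
\end{equation}

\smallskip
\textit{Step 4 (passage to the limit).} Recall that $\omega\geq W^p\geq1$ and $s\geq dp$. By \eqref{eq:select}, the integrals $\int_U|\nabla\phi_m|^{dp}\leq\int_UZ_m^p\omega$ are bounded uniformly in $m$. Using $|F^{-1}|\leq|F|^{d-1}/\det F$ and changing variables, we also get
\[
\int_U|\nabla(\phi_m^{-1})|^s\leq\int_U\frac{|\nabla\phi_m|^{(d-1)s}}{(\det\nabla\phi_m)^{s-1}}\leq C\int_UZ_m^{s(d-1)/d}\,W_m^{1-s/d}\leq C\int_U\omega.
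\]
All these maps are the identity outside $U$, and both $dp$ and $s$ exceed $d$. Along a subsequence, $\phi_m$ and $\phi_m^{-1}$ therefore converge uniformly on $\R^d$, and weakly in $W^{1,dp}_{\loc}$ and $W^{1,s}_{\loc}$ respectively. The two limits are inverse to each other. Call the first one $\psi$.

Weak continuity of the Jacobian gives $\det\nabla\psi\geq cW$ a.e.\ in $U$. Outside $U$ we have $W=1$ and $\nabla\psi=\Id$ a.e. Finally, the integral bound in \eqref{eq:weight} follows from \eqref{eq:select}, $W_m\leq W$, and weak lower semicontinuity.
\end{proof}

\appendix
\section{Convex functions with constant Laplacian on a given open set}

We minimize the dual functional of quadratic optimal transport \cite{Brenier} under an upper bound on the Laplacian. The stability of this bound under convex envelopes is a simple case of a principle of Alvarez, Lasry, and Lions \cite{ALL}.

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
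\textit{Step 1 (a variational problem).} We may assume $E\neq\emptyset$. Let $B=B(0,R)$ be the ball with $|B|=|E|$. Let $\mathcal C$ be the class of convex $R$-Lipschitz functions $v$ on $\R^d$ with $\Delta v\leq1$ in the sense of distributions. Every $v\in\mathcal C$ satisfies $0\leq\nabla^2v\leq\Id$ and so is of class $C^{1,1}$. By the arithmetic-geometric mean inequality, $\det\nabla^2v\leq d^{-d}$ a.e. With $v^*$ denoting the Legendre transform, put
\[
\mathcal F(v)=\int_Ev\,dx+\int_Bv^*\,dy.
\]
This is finite for the element of $\mathcal C$ which equals $|x|^2/(2d)$ for $|x|\leq dR$ and $R|x|-dR^2/2$ elsewhere.

Adding a constant to $v$ does not change $\mathcal F(v)$. So we may normalize $v(0)=0$, which implies $v^*\geq0$. The Arzel\`a--Ascoli theorem and Fatou's lemma now give a minimizer $v\in\mathcal C$. The convex function $v^*$ is finite a.e.\ in $B$, hence locally bounded in $B$. Consequently $v(x)-\langle x,y\rangle\to\infty$ as $|x|\to\infty$, for every $y\in B$. It remains to prove that $\Delta v=1$ in $E$.

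\smallskip
\textit{Step 2 (a competitor).} Let $D\Subset E$ be a ball. Let $w$ be the continuous function with $w=v$ outside $D$ and $\Delta w=1$ in $D$. Then $w-|x|^2/(2d)$ is the harmonic replacement of the superharmonic function $v-|x|^2/(2d)$. So $w\leq v$ and $\Delta w\leq1$ on $\R^d$. The convex envelope of $w$ is
\[
\tilde w(x)=\inf\Big\{\sum_{i=1}^m\alpha_iw(x+z_i):\ m\in\mathbb N,\ \alpha_i\geq0,\ \sum_i\alpha_i=1,\ \sum_i\alpha_iz_i=0\Big\}.
\]
It lies between $v-\sup(v-w)$ and $v$, so it is finite and $R$-Lipschitz. Each function under the infimum has Laplacian at most $1$. The mean value inequality for superharmonic functions passes to the infimum, so $\Delta\tilde w\leq1$. Thus $\tilde w\in\mathcal C$.

\smallskip
\textit{Step 3 (comparison).} For $y\in B$, let $x$ be a minimum point of $w-\langle\cdot,y\rangle$. Then $\tilde w(x)=w(x)$ and $\nabla\tilde w(x)=y$. Hence
\[
\tilde w^*(y)=\langle x,y\rangle-w(x)\leq v^*(y)+(v-w)(x).
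\]
Since $v-w\geq0$, the area formula for the Lipschitz map $\nabla\tilde w$ gives
\[
\int_B(\tilde w^*-v^*)\,dy\leq\int_{\R^d}(v-w)\det\nabla^2\tilde w\,dx\leq d^{-d}\int_D(v-w)\,dx.
\]
On the other hand, $\int_E(\tilde w-v)\leq-\int_D(v-w)$. So
\[
0\leq\mathcal F(\tilde w)-\mathcal F(v)\leq(d^{-d}-1)\int_D(v-w)\,dx.
\]
This forces $v=w$, that is, $\Delta v=1$ in $D$.
\end{proof}

\end{document}
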